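\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Strongly invertible L-space knots of every Khovanov width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct infinitely many hyperbolic, strongly invertible L-space knots whose $\varkappa$-invariant has width exactly $n$. This answers a question of Baker, Kegel and McCoy. For $n\geq4$, each non-trivial surgery on these knots is the double branched cover of a unique link, and this link has Khovanov width $n$. We also prove the remaining implication of Watson's conjecture: a strongly invertible knot with thin $\varkappa$-invariant is an L-space knot.
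\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with a \textit{strong inversion} $\Phi$, that is, an orientation-preserving involution of $S^3$ taking $K$ to itself with the opposite orientation. Each surgery $K(r)$ is then the double branched cover of a link $T(r)$. From the Khovanov homology\footnote{Khovanov homology is reduced, and both it and Heegaard Floer homology have coefficients in $\Z_2$. An \textit{L-space knot} is a knot with a non-trivial L-space surgery of either sign.} of these links, Watson \cite{Wat17} extracted a finite-dimensional vector space $\varkappa(K,\Phi)$ with a relative grading $\delta=q-2h$. The \textit{width} of $\varkappa$, or of the Khovanov homology of a link, is $\frac12(\delta_{\max}-\delta_{\min})+1$, and \textit{thin} means of width one. Watson proposed that thinness detects L-space knots.

\begin{con}[{\cite[Conjecture~30]{Wat17}}]\label{con:watson}
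For a non-trivial strongly invertible knot $(K,\Phi)$, the invariant $\varkappa(K,\Phi)$ is thin exactly when $K$ is an L-space knot.
\end{con}

Baker, Kegel and McCoy \cite{BKM} found two hyperbolic L-space knots for which $\varkappa$ has width two, and showed that no surgery on either is the double branched cover of a thin link. Teragaito \cite{Ter} found a third knot with thick $\varkappa$ and no such surgery, and Kegel and Teragaito \cite{KT} an infinite family. For that family the width is proved to be at least two, and computations suggest that it is exactly two. It was asked in \cite[Question~1.5]{BKM} whether an L-space knot can have $\varkappa$ of width at least $n$ for a given $n\geq3$. Our main result is that every width occurs.

\begin{thm}\label{thm:kappa}
For every $n\geq2$ there are infinitely many hyperbolic L-space knots $K$, each with a unique strong inversion $\Phi$, such that $\varkappa(K,\Phi)$ is supported in exactly $n$ consecutive $\delta$-gradings.
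\end{thm}

The absence of thin surgeries can be strengthened to the same degree.

\begin{thm}\label{thm:surgeries}
For $n\geq4$ the knots in Theorem~\ref{thm:kappa} can be chosen so that, for every $r\in\Q$, the manifold $K(r)$ is hyperbolic and is the double branched cover of exactly one link in $S^3$, up to mirror image. This link has Khovanov width $n$.
\end{thm}

For $n=2,3$ the links $T(r)$ still have width $n$, but we do not exclude other branching sets.

The other implication of Conjecture~\ref{con:watson} is recorded as open in \cite[Conjecture~1.7]{BKM}. It is true, and is a short consequence of the grading conventions that we set up for Theorem~\ref{thm:kappa}.

\begin{thm}\label{thm:converse}
Let $(K,\Phi)$ be a strongly invertible knot. If the $\delta$-gradings in the support of $\varkappa(K,\Phi)$ are all congruent modulo $4$, in particular if $\varkappa(K,\Phi)$ is thin, then $K$ is an L-space knot.
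\end{thm}

Most of the construction takes place in $S^1\times S^2$. By induction on $n$ we build knots there whose non-trivial surgeries are L-spaces and which have branching sets of width $n$. Twisting then produces knots in $S^3$. In the inductive step, one long twist region creates a new $\delta$-grading. A second, much longer one secures the L-space property without cancelling that grading. A third returns the knot to $S^1\times S^2$. No computer calculations are used.

The step was suggested by the examples of \cite{BKM}, whose braid words are small modifications of $2$-cables of the trefoil. Cabling of strongly invertible knots has been studied from the Khovanov side by Marian \cite{Mar}. Our control of Khovanov homology builds on Watson's work on twisting \cite{Wat12}, the grading argument of Manolescu and Ozsv\'ath \cite{MO} and a sliding trick of Jaeger \cite{Jae}. The use of the L-space gluing theorem follows Hom's treatment of satellites \cite{Hom}.

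Our parameters are only required to be sufficiently large, so the following remains open.

\begin{ques}
What is the smallest genus of a strongly invertible L-space knot whose $\varkappa$-invariant has width $n$?
\end{ques}

\section{Khovanov homology, twisting and the \texorpdfstring{$\varkappa$}{kappa}-invariant}\label{sec:Kh}

\subsection{Networks}
A \textit{network} is a graph in $S^2$ whose edges are labelled by \textit{resistances} in $\Q\cup\{\infty\}$. The reciprocal of a resistance is a \textit{conductance}. A network determines a link, denoted by the same symbol: at each vertex of the medial graph, insert the rational tangle given by the resistance of the corresponding edge (see \cite{GK}). Resistance $0$ amounts to contracting the edge and resistance $\infty$ to deleting it. Resistance $1$ is the crossing whose $0$-resolution is deletion, and a positive integer $a$ gives $a$ such crossings in series. Negating all resistances gives the mirror image. Reflecting the sphere does not change the link.

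The ball containing the tangle of an edge is the \textit{site} of that edge. Varying the resistance varies a Dehn filling in the double branched cover $\Sigma$ \cite{Mon}, so we also call resistances \textit{slopes}. We use the following isotopies.
\begin{itemize}
\item Two edges in series may be merged, adding resistances, if one resistance is an integer. Two edges bounding a bigon may be merged, adding conductances, if one conductance is an integer.
\item A pendant edge, or a loop bounding a face, is a two-bridge connected summand. It is trivial for a pendant edge of integer resistance and for a loop of integer conductance. A pendant edge of resistance $\infty$, or a loop of resistance $0$, gives a split unknot.
\end{itemize}
Write each resistance as $p_e/q_e$ in lowest terms and put
\[
D=\sum_{\text{spanning trees }F}\ \prod_{e\in F}q_e\prod_{e\notin F}p_e .
\]
By the matrix-tree theorem, $|D|$ is the determinant of the link. Since $D$ is linear in each pair $(p_e,q_e)$, at a given site it vanishes either at exactly one slope or identically. The second case will not occur.

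\subsection{The skein triangle}
We grade Khovanov homology by
\[
\rho=\tfrac12(\delta+\sigma)=\tfrac q2-h+\tfrac\sigma2 ,
\]
where $\sigma$ is the signature, normalized so that non-split alternating links are supported in $\rho=0$ \cite{MO}. We write $\Kh^\rho(L)$ for the summand in grading $\rho$. Mirroring negates $\rho$. Adding a split unknot tensors with a two-dimensional space in gradings $\pm\frac12$.

Fix a site and write $L_\alpha$ for the link with slope $\alpha$ there. If $\alpha,\beta,\gamma$ are pairwise Farey neighbours in increasing cyclic order, there is an exact triangle
\begin{equation}\label{eq:triangle}
\Kh(L_\alpha)\to\Kh(L_\beta)\to\Kh(L_\gamma)\to\Kh(L_\alpha).
\end{equation}
Arcs of slopes are always traversed in the increasing direction. The next lemma is due to Manolescu and Ozsv\'ath \cite{MO} when the three determinants are non-zero; see also \cite{Wat12}.

\begin{lem}\label{lem:degree}
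The map from $\Kh(L_\alpha)$ to $\Kh(L_\beta)$ lowers $\rho$ by $1$ if $D$ vanishes in the open arc $(\alpha,\beta)$, lowers it by $\frac12$ if $D$ vanishes at $\alpha$ or $\beta$, and preserves it otherwise. The same rule holds for the other two maps.
\end{lem}

\begin{proof}
After an isotopy we may assume that $(\alpha,\beta,\gamma)=(0,1,\infty)$, that all other resistances are $\pm1$, and that the three diagrams are connected. Let $\delta_0$ be the value of $q/2-h$ on the cube of resolutions before the shifts that depend on an orientation. The Gordon--Litherland formula \cite{GL} gives
\[
\rho=\delta_0+\tfrac12(\sig G+e_-),
\]
where $G$ is the reduced Laplacian (the Goeritz form) and $e_-$ is the number of edges of resistance $-1$. In particular, $\rho$ is independent of orientations.

The three maps change $\delta_0$ by $-\frac12$, $0$ and $-\frac12$. The form $G_0$ is the restriction of both $G_1$ and $G_\infty$ to a hyperplane, and $\det G_1=\det G_0+\det G_\infty$. Hence $\sig G_i-\sig G_0=s_i$ for $i=1,\infty$, where $s_i=\sgn(\det G_0\det G_i)$. The maps therefore change $\rho$ by
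\[
\tfrac12(s_1-1),\qquad \tfrac12(s_\infty-s_1),\qquad -\tfrac12(1+s_\infty).
\]
These are the stated values for each of the six possible positions of the zero of $D$.
\end{proof}

Suppose that an arc of slopes contains a zero $\theta$ of $D$ in its interior. Along this arc we define $\tilde\rho$ to be $\rho-1$ before $\theta$, to be $\rho-\frac12$ at $\theta$, and to be $\rho$ after $\theta$. For a triple $\alpha<\beta<\gamma$ in the arc, the first two maps in \eqref{eq:triangle} preserve $\tilde\rho$ and the third lowers it by one.

We need four facts about L-spaces.
\begin{enumerate}
\item[(F1)] Suppose that two fillings of a manifold with torus boundary, along Farey neighbours, are L-spaces. If an arc between them contains no filling with $b_1>0$, then all fillings in that arc are L-spaces \cite[Proposition~2.1]{OSlens}.
\item[(F2)] If a non-trivial knot of genus $g$ in $S^3$ has a positive L-space surgery, then its finite L-space slopes are those with $r\geq2g-1$ \cite{OSrat}. This applies to positive torus knots.
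\item[(F3)] If a knot in $S^1\times S^2$ has an L-space surgery, then all its non-trivial surgeries are L-spaces \cite[Section~7]{RR}.
\item[(F4)] Let $E_1$ and $E_2$ be glued along their torus boundaries. If every slope lies in the interior of the set of L-space slopes of $E_1$ or of $E_2$, then the union is an L-space \cite{HRW}.
\end{enumerate}
In \cite{HRW}, (F4) is stated for incompressible boundaries. If instead $E_1=(S^1\times D^2)\#Y$, then $Y$ is an L-space, and the compressing slope must be an L-space slope of $E_2$, so the conclusion still holds.

For an interval of integers $I$ containing $0$, let $\LL(I)$ be the class of links $L$ such that $\Sigma(L)$ is an L-space and $\Kh(L)$ is supported in gradings $\rho\in I$. Connected sums of two-bridge links of non-zero determinant lie in $\LL(\{0\})$.

\begin{lem}\label{lem:arc}
Let $\alpha$ and $\gamma$ be Farey neighbours with $L_\alpha,L_\gamma\in\LL(I)$, and let $\beta\in(\alpha,\gamma)$.
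\begin{enumerate}
\item[(i)] If $D$ has no zero in $(\alpha,\gamma)$, then $L_\beta\in\LL(I)$.
\item[(ii)] If $D$ has a zero in $(\beta,\gamma)$, then $\Kh(L_\beta)$ is supported in $I\cup(I+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The slope $\beta$ is reached from $\alpha$ and $\gamma$ by taking mediants repeatedly. For (i), use Lemma~\ref{lem:degree} and (F1). In (ii), the $\tilde\rho$-support of $L_\beta$ lies in the union $(I-1)\cup I$ of those of $L_\alpha$ and $L_\gamma$, and $\rho=\tilde\rho+1$ at $\beta$.
\end{proof}

\subsection{Twisting}
Let $p_0/q_0$ and $p_\infty/q_\infty$ be Farey neighbours. In this subsection $L_a$, for $a\in\{0,1,\dots,\infty\}$, denotes the link with slope $(p_0+ap_\infty)/(q_0+aq_\infty)$ at a fixed site. We call this family \textit{increasing} or \textit{decreasing} according to the direction in which the slope moves. Thus the slopes $a$, $-1/a$ and $a/(ma+1)$ give increasing families, while $-a$ and $1/a$ give decreasing ones.

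By the standard simplification of a twist region \cite{Kho,BN}, the Khovanov complex $C(L_a)$ is homotopy equivalent to
\begin{align*}
&C(L_\infty)\xrightarrow{\,\chi\,}\cdots\xrightarrow{\,\chi\,}C(L_\infty)\longrightarrow C(L_0)&&\text{(increasing),}\\
&C(L_0)\longrightarrow C(L_\infty)\xrightarrow{\,\chi\,}\cdots\xrightarrow{\,\chi\,}C(L_\infty)&&\text{(decreasing).}
\end{align*}
There are $a$ copies of $C(L_\infty)$, and $\chi$ is the sum of the dot maps on the two strands of $L_\infty$ in the site. We call the complex formed by these copies the \textit{tower}. Relative to $C(L_0)$, the $i$th copy is shifted in $h$ by $-i$ in the increasing case and by $i$ in the decreasing case. All copies have the same shift in $\rho$. Splitting off the $a$th copy gives the triangle \eqref{eq:triangle} for $L_{a-1}$, $L_a$ and $L_\infty$, so this shift is determined by Lemma~\ref{lem:degree}.

The simplification is local. For a family $L_{a,b}$ twisted at two sites it gives a double complex, whose entries are shifted copies of the complexes of $L_{0,0}$, $L_{0,\infty}$, $L_{\infty,0}$ and $L_{\infty,\infty}$. The next lemma is Jaeger's trick \cite{Jae}.

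\begin{lem}\label{lem:split}
If the two strands in the site lie on the same component of $L_\infty$, then the tower is isomorphic, as a bigraded complex, to the direct sum of its copies of $C(L_\infty)$. The same holds for the double tower of copies of $C(L_{\infty,\infty})$ when $L_{\infty,\infty}$ is a knot.
\end{lem}

\begin{proof}
The tower is $C(L_\infty)\otimes\Z_2[U]/U^a$ with differential $d+U(x_1+x_2)$, where $x_1,x_2$ are the dot maps. Let $x_1'$ be obtained by moving the first dot through a crossing, and let $\xi$ be the saddle map at that crossing in the direction opposite to $d$. Then $\xi$ commutes with dots, $\xi^2=0$, $d\xi+\xi d=x_1+x_1'$, and $\xi d\xi=\xi(x_1+x_1')=0$. So conjugation by $1+U\xi$ changes the differential to $d+U(x_1'+x_2)$. Move the first dot until it meets the second; the differential is then $d$. For two sites, do this for each in turn.
\end{proof}

\begin{lem}\label{lem:growth}
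If $L_\infty$ is a knot, then $\dim\Kh^\rho(L_a)=a\dim\Kh^\rho(L_\infty)+O(1)$. If $L_{\infty,\infty}$ is a knot, then, as $a,b\to\infty$,
\[
\dim\Kh^\rho(L_{a,b})=ab\dim\Kh^\rho(L_{\infty,\infty})+O(a+b).
\]
\end{lem}

\begin{proof}
A knot has non-zero determinant, so $D$ has no zeros when the parameters are large or infinite. The copies in the tower, or double tower, are therefore unshifted in $\rho$. The rest of the complex has dimension $O(1)$, respectively $O(a+b)$. Apply Lemma~\ref{lem:split}.
\end{proof}

The next lemma is a weak form of the invariance under band twisting in \cite{Wan}.

\begin{lem}\label{lem:unlink}
Suppose that $L_0$ is a knot and $L_\infty$ is the two-component unlink. Then each $L_a$ with $a<\infty$ is a knot, and the map between $\Kh(L_0)$ and $\Kh(L_a)$ preserves $\rho$ and has kernel and cokernel of dimension at most two. If the family is increasing and $L_0\in\LL(I)$, then $L_a\in\LL(I\cup\{1\})$.
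\end{lem}

\begin{proof}
Since $D$ vanishes at $L_\infty$, all $L_a$ have the same odd determinant, and the map preserves $\rho$. The two strands in the site lie on different components of $L_\infty$, so $\chi$ acts on the two-dimensional space $\Kh(L_\infty)$ with rank one. Hence the homology of the tower has dimension at most two. In the increasing case the tower is shifted by $\frac12$, so it lies in gradings $0$ and $1$. The L-space property follows from (F3).
\end{proof}

Our main tool is that towers running in opposite directions barely interact.

\begin{lem}\label{lem:survival}
Let $L_{a,b}$ be decreasing in $a$ and increasing in $b$. There is a constant $b_0$, independent of $a$, with the following property. Suppose that the two strands in the second site lie on the same component of $L_{a,\infty}$, and that the map $\Kh(L_{a,\infty})\to\Kh(L_{0,\infty})$ is non-zero on $\Kh^\rho(L_{a,\infty})$. Then
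\[
\dim\Kh^{\rho+\epsilon}(L_{a,b})\geq b-b_0,
\]
where $\epsilon$ is the amount by which the skein map $\Kh(L_{a,b})\to\Kh(L_{a,\infty})$ lowers $\rho$.
\end{lem}

\begin{proof}
Normalize $h$ so that the entry $(i,i')$ of the double complex, with $0\leq i\leq a$ and $0\leq i'\leq b$, is one of four fixed complexes shifted by $i-i'$. Choose $h_0$ such that these four lie in $|h|\leq h_0$. The subcomplex $i'=0$ then lies in $h\geq-h_0$. By Lemma~\ref{lem:split}, the homology of the quotient is the sum of $b$ copies of $\Kh(L_{a,\infty})$, shifted by $-1,\dots,-b$. A homogeneous class with non-zero image in $\Kh(L_{0,\infty})$ has $h\leq h_0$. For $i'>2h_0+1$, its $i'$th copy has $h<-h_0-1$, so it is killed by the connecting homomorphism and lifts to $\Kh(L_{a,b})$.
\end{proof}

\subsection{The \texorpdfstring{$\varkappa$}{kappa}-invariant}
Suppose that $T_y$ is the link with slope $y$ at some site, and that $T_\infty$ is the unknot. The complement of the site lifts to the exterior of a strongly invertible knot $(K,\Phi)$ in $\Sigma(T_\infty)=S^3$, and every strongly invertible knot arises in this way. Let $\theta\in\Z$ be the zero of $D$. Then $T_y$ is the branching set $T(r)$ for $r=\pm(y-\theta)$, with a fixed sign. We use the grading $\tilde\rho$ on the arc of all finite slopes.

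Watson's invariant $\varkappa=\varkappa(K,\Phi)$ is the image of the composite of skein maps $\Kh(T_{y_-})\to\Kh(T_{y_+})$, for integers $y_-\ll0\ll y_+$; see \cite{Wat17} and \cite[Section~2]{BKM}. Depending on conventions this is the invariant of $K$ or of its mirror, which does not affect the width. The grading $\delta$ on $\varkappa$ is $2\tilde\rho$ up to a shift. The following lemma is in the spirit of \cite{Wat12}. A more precise picture, in terms of immersed curves, is given in \cite{KWZ}.

\begin{lem}\label{lem:kappa}
For each integer $y\in[y_-,y_+]$ there is a graded isomorphism
\[
\Kh(T_y)\cong\varkappa\oplus A_0\oplus A_{-1},
\]
where $A_i$ lies in grading $\tilde\rho=i$ and has dimension at most one in each homological degree. Moreover, $A_{-1}=0$ for $y=y_+$ and $A_0=0$ for $y=y_-$.

If the support of $\varkappa$ is an interval containing $-1$ and $0$, then $T_y$ has the same width as $\varkappa$ for all $y\in\Q$.
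\end{lem}

\begin{proof}
Factor the composite as
\[
\Kh(T_{y_-})\xrightarrow{\,f\,}\Kh(T_y)\xrightarrow{\,g\,}\Kh(T_{y_+}),
\]
and put $A_0=\coker f$ and $A_{-1}=\im f\cap\ker g$. The cones of $f$ and $g$ are towers of unknots, so their homology has dimension at most one in each homological degree. By Lemma~\ref{lem:degree} it lies in $\tilde\rho=0$. Connecting homomorphisms lower $\tilde\rho$ by one. This proves the first statement.

Under the last hypothesis, all integer fillings have the same top and bottom $\tilde\rho$-gradings as $\varkappa$. Suppose that this holds for Farey neighbours $\alpha<\gamma$, and let $\beta$ be their mediant. The map $\Kh(T_\gamma)\to\Kh(T_\alpha)$ lowers $\tilde\rho$ by one, so it misses the top grading of $T_\alpha$ and vanishes on the bottom grading of $T_\gamma$. Hence it holds for $\beta$ too, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
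The gradings $\tilde\rho$ in the support of $\varkappa$ all have the same parity. By Lemma~\ref{lem:kappa}, the same is true of $\Kh(T_{y_+})$ if this parity is even, and of $\Kh(T_{y_-})$ if it is odd. The Euler characteristic with respect to this parity is the determinant up to sign. So one of the two links has $\dim\Kh=\det\neq0$. By the spectral sequence of \cite{OSdbc}, its double branched cover is an L-space.
\end{proof}

\section{L-space knots of arbitrary width}\label{sec:construction}

\subsection{Admissible ladders}
A \textit{ladder} is a network $\Lambda$ with three marked vertices $O,P,Q$ on its outer face. A \textit{rung $t$} is an edge of resistance $-1/t$. We close up a ladder in three ways, always adding edges in the outer face.
\begin{itemize}
\item $C_P(t,y)$ has a rung $t$ joining $P$ to $Q$, and an edge $OP$ of resistance $y$.
\item $C_Q(t,y)$ has the same rung, and an edge $OQ$ of resistance $y$.
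\item $S(m,y)$ has a new vertex $P'$, joined to $P$, $Q$ and $O$ by edges of resistances $1/m$, $-1/m$ and $y$.
\end{itemize}
We write $R(y)=C_P(\infty,y)=C_Q(\infty,y)$.

\begin{defn}\label{def:adm}
A ladder $\Lambda$ is \textit{admissible with range $I$} if there are integers $c$ and $y_0$, and an odd integer $w\geq3$, such that the following hold.
\begin{enumerate}
\item[(A1)] If the marking of $O$ is forgotten, series and parallel moves reduce $\Lambda$ to an edge $PQ$ of resistance $0$. In any network containing $\Lambda$, attached along $O,P,Q$, replacing $\Lambda$ by a star whose arms to $O,P,Q$ have resistances $(c,w,-w)$ changes $D$ only by a fixed sign.
\item[(A2)] The class $\LL(I)$ contains $C_P(t,y_0)$ for $t\in[1,\infty]$, contains $C_Q(t,y_0)$ for $|t|\in[1,\infty]$, and contains $S(m,y_0)$ for all integers $m\geq1$.
\item[(A3)] We have $\dim\Kh^\rho(R(y_0))\geq3$ for every $\rho\in I$.
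\end{enumerate}
\end{defn}

We compute $D$ using the star in place of $\Lambda$, and represent a rung $t$ by $(p,q)=(1,-t)$. By the star--triangle identity, adding a rung $t$ between $P$ and $Q$ changes a star as follows:
\begin{equation}\label{eq:star}
(r_O,r_P,r_Q)\longmapsto\Big(r_O-\frac{t\,r_Pr_Q}{\Delta},\ \frac{r_P}{\Delta},\ \frac{r_Q}{\Delta}\Big),\qquad\Delta=1-t(r_P+r_Q).
\end{equation}
Here the arms are given the coordinate $q=1$, and $D$ acquires the factor $\Delta$. In particular, up to positive denominators,
\begin{equation}\label{eq:DC}
D(C_P(t,y))=y+c+w+tw^2,\qquad D(C_Q(t,y))=y+c-w+tw^2 .
\end{equation}
By (A2) these do not vanish for $y=y_0$ and $t\geq1$, so they are positive for $y\geq y_0$ and $t\geq1$. Likewise $D(C_Q(t,y_0))<0$ for $t\leq-1$.

For integers $y$, the link $R(y)$ is a knot of determinant $w^2$. By (A1), $R(\infty)$ is the two-component unlink. For finite $t$, the links $C_P(t,\infty)$ and $C_Q(t,\infty)$ are two-bridge links, and they are unknots when $t$ is an integer.

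\begin{lem}\label{lem:base}
For odd $\ell\geq3$, the ladder $\Lambda_0$ consisting of edges $OP$ and $OQ$ of resistances $\ell$ and $-\ell$ is admissible with range $\{0\}$.
\end{lem}

\begin{proof}
Take $c=y_0=0$ and $w=\ell$. Condition (A1) is clear. After contracting the edge of resistance $y_0=0$, each link in (A2) reduces to a connected sum of two two-bridge links. The determinant is non-zero: up to denominators it is $\ell\,|t\ell\pm1|$ or $(m\ell+1)^2$, and for $t=\infty$ it is $\ell^2$. This gives (A2), and also $\dim\Kh^0(R(0))=\ell^2$.
\end{proof}

\begin{lem}\label{lem:fillings}
Let $\Lambda$ be admissible with range $I$, and let $y\geq y_0$ be an integer.
\begin{enumerate}
\item[(i)] For finite $t\geq1$, the links $C_P(t,y)$ and $C_Q(t,y)$ lie in $\LL(I)$.
\item[(ii)] The manifold $\Sigma(C_Q(t,y))$ is an L-space for $t=\infty$ and for $t\leq y_0-y-2$.
\end{enumerate}
\end{lem}

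\begin{proof}
Part (i) is Lemma~\ref{lem:arc}(i) on the arc from $y_0$ to $\infty$. The case $t=\infty$ of (ii) follows from (F3).

Call a pair of integers $(t,y)$ \textit{good} if $D(C_Q(t,y))$ is negative and odd and $\Sigma(C_Q(t,y))$ is an L-space. As $w$ is odd, either $(-1,y_0)$ or $(-2,y_0)$ is good. If $(t,y)$ is good, then (F1) shows that $\Sigma(C_Q(t',y))$ is an L-space for all $t'\leq t$. For $t'=t-1$ this manifold is an integer surgery on a knot in $S^3$, with even non-zero slope. Since $2g-1$ is odd, (F2) lets us lower the absolute value of the slope by one. By \eqref{eq:DC} this replaces $y$ by $y+1$, so $(t-1,y+1)$ is good. Induction on $y$ finishes the proof.
\end{proof}

\subsection{Lengthening a ladder}
Fix an admissible ladder $\Lambda$ with range $I=[i_-,i_+]$, and put $I'=[i_-,i_++1]$. Let $m\geq2$ be even and let $j\geq3$ be an integer. The network $B(k,M,N,y)$ of Figure~\ref{fig:B} is obtained from $\Lambda$ by adding
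\begin{itemize}
\item a rung $j$ joining $P$ to $Q$;
\item a vertex $P'$, joined to $P$ by an edge of resistance $k/(mk+1)$ and to $Q$ by a rung $m$;
\item a vertex $V$, joined to $P'$, $Q$ and $O$ by edges of resistances $-M$, $-N$ and $y$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (O) at (0,0);
\coordinate (P) at (2,1);
\coordinate (Q) at (2,-1);
\coordinate (Pp) at (5.5,1);
\coordinate (V) at (7.5,0);
\fill[gray!25] (O)--(P)--(Q)--cycle;
\node at (1.35,0) {$\Lambda$};
\draw (P) to[bend left=30] node[right,pos=0.35] {$-\frac1j$} (Q);
\draw (P)--node[above] {$\frac{k}{mk+1}$} (Pp);
\draw (Pp)--node[below right,pos=0.35,inner sep=1pt] {$-\frac1m$} (Q);
\draw (Pp)--node[below left,pos=0.55,inner sep=1pt] {$-M$} (V);
\draw (Q) to[bend right=15] node[below] {$-N$} (V);
\draw (O) .. controls (0,2.9) and (7.5,2.9) .. node[above] {$y$} (V);
\foreach \p in {O,P,Q,Pp,V} \fill (\p) circle (2pt);
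\node[left] at (O) {$O$};
\node[above] at (P) {$P$};
\node[below] at (Q) {$Q$};
\node[above] at (Pp) {$P'$};
\node[right] at (V) {$V$};
\end{tikzpicture}
\caption{The network $B(k,M,N,y)$. The labels are resistances.}
\label{fig:B}
\end{figure}

For positive integers $M$ and $N$ we define a new ladder $\Lambda^+$. Start from $B(M+N,M,N,y)$ and delete the edge $OV$. Split $V$ into two vertices, $Q^+$ adjacent to $P'$ and $P^+$ adjacent to $Q$. Finally, negate all resistances and mark $O,P^+,Q^+$.

\begin{prop}\label{prop:step}
The integers $m,j,M,N$ can be chosen in this order, each as large as we please, so that $\Lambda^+$ is admissible with range $-I'$.
\end{prop}

We begin with the determinant. Put
\[
W=mw,\qquad u=w(mk+1),\qquad Y=y+c+w^2(j+m).
\]
Apply \eqref{eq:star} to the two rungs. The first has $\Delta=1$. The second has $\Delta=1/(mk+1)$, which cancels the denominator of the edge $PP'$. The resulting star has arms
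\begin{equation}\label{eq:arms}
\big(c+jw^2+W(u+k),\ u+k,\ -u\big)
\end{equation}
to $O$, $P'$ and $Q$. Adding $V$ gives a theta graph. A theta graph with resistances $r_1,r_2,r_3$ has $D=r_1r_2+r_2r_3+r_3r_1$, and expanding gives
\begin{equation}\label{eq:DB}
\begin{split}
-D(B(k,M,N,y))={}&(W+1)^2\,kN+(Y+w-M)\,N\\
&+\big(W^2M+(2W+1)w-Y\big)\,k+\big(M(Y-w)+w^2\big).
\end{split}
\end{equation}
The value at an infinite parameter is the coefficient of that parameter.

\begin{lem}\label{lem:corner}
If $y-M\geq y_0$ are integers, with $M$ an integer, then $B(\infty,M,\infty,y)$ is a knot in $\LL(I')$. If $m$ is large enough, independently of $j$, $M$ and $y$, its Khovanov homology is non-zero in every grading $\rho\in I$.
\end{lem}

\begin{proof}
The edge $QV$ is deleted, so this link is $S(m,y-M)$ with an extra rung $j$. Its determinant $(W+1)^2$ is odd. We reach it from $S(m,y_0)$ by two increasing twist families, first at the rung $j$ and then at the edge $OP'$.

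Both families end at the two-component unlink. Indeed, if $j=\infty$, or if $OP'$ is deleted, then $P$ and $Q$ are identified, in the second case by (A1). The edges of conductances $m$ and $-m$ at $P'$ then cancel. In the first case $P'$ becomes a pendant vertex and $\Lambda$ becomes a loop of resistance $0$. In the second, $P'$ becomes isolated and the rung $j$ becomes a trivial loop. By Lemma~\ref{lem:unlink}, our knot lies in $\LL(I')$, and the dimension of its $\Kh^\rho$ differs from that of $S(m,y_0)$ by at most four.

Now $S(m,y_0)$ is the member $a=b=m$ of the family in which $PP'$ and $P'Q$ have resistances $1/a$ and $-1/b$. The member $a=b=\infty$ is the knot $R(y_0)$. By Lemma~\ref{lem:growth} and (A3), $\dim\Kh^\rho(S(m,y_0))\geq3m^2-O(m)$ for $\rho\in I$.
\end{proof}

\begin{lem}\label{lem:box}
Given $m$ and $j$, let $M$ be a sufficiently large integer and let $y$ be $y_0+M$ or $y_0+M+1$. Then $B(k,\mu,\nu,y)$ lies in $\LL(I')$ and has $-D>0$ for all rational or infinite
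\[
k\in[0,\infty],\qquad\mu\in[M-1,M],\qquad\nu\in[0,\infty].
\]
\end{lem}

\begin{proof}
Let $\mu\in\{M-1,M\}$. We check that the four coefficients in \eqref{eq:DB} are positive. By \eqref{eq:DC},
\[
Y+w-\mu=D(C_P(j+m,y-\mu))>0,\qquad Y-w=D(C_Q(j+m,y))>0.
\]
The coefficient of $k$ is positive for large $M$ because $Y=M+O(1)$. So $-D>0$ on the whole box. Each side of the box is an arc between Farey neighbours, so by Lemma~\ref{lem:arc}(i) it suffices to treat the corners $k,\nu\in\{0,\infty\}$.

The corner $(k,\nu)=(\infty,\infty)$ is covered by Lemma~\ref{lem:corner}. Series and parallel moves give
\[
B(0,\mu,\infty,y)=C_P(j+m,\,y-\mu),\qquad B(0,\mu,0,y)=C_Q(j+m+\tfrac1\mu,\,y),
\]
and both lie in $\LL(I)$ by Lemma~\ref{lem:fillings}(i).

It remains to consider $L=B(\infty,\mu,0,y)$. Here $V=Q$. With $p=m\mu+1$, the two edges from $P'$ to $Q$ merge into one of resistance $-\mu/p$.

\smallskip
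\textit{The support of $\Kh(L)$.} Vary the resistance of $PP'$, which is $1/m$ in $L$, over the arc $[0,1]$. At $0$ we have the previous corner. At $1$ we have $C_Q(t,y)$ with $t=j-p/(p-\mu)\geq1$, which also lies in $\LL(I)$. Since $(1,1)=(1,m)-(m-1)(0,1)$, the value of $-D$ at $1$ is
\[
\big(W^2\mu+(2W+1)w-Y\big)-(m-1)\big(\mu(Y-w)+w^2\big).
\]
This is negative for large $M$. So $D$ vanishes in $(1/m,1)$, and by Lemma~\ref{lem:arc}(ii) the support of $\Kh(L)$ lies in $I'$.

\smallskip
\textit{The manifold $\Sigma(L)$.} The rung $j$ and the path $PP'Q$ form a Montesinos tangle. Let $E_2$ be its double branched cover and $E_1$ that of its complement. Label slopes on the common torus so that $E_1(t)=\Sigma(C_Q(t,y))$. Then $E_2(t)$ is the double branched cover of the network consisting of a rung $j-t$ in parallel with a path of resistances $1/m$ and $-\mu/p$.

The manifold $E_2$ is Seifert fibered over the disc with singular fibers of orders $m$ and $p$. The filling $t=\infty$ is $S^3$, the slope $t=j$ is the fiber, and the filling $t=j-mp$ has $b_1>0$. Up to orientation, $E_2$ is therefore the exterior of the positive $(m,p)$-torus knot, and $t$ is the surgery slope $t-j+mp$. This knot has $2g-1=mp-m-p$. By (F2), all slopes in $(j-m-p,\infty)$ are interior L-space slopes of $E_2$.

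By Lemma~\ref{lem:fillings}, the slope $\infty$, the slopes $t>1$ and the slopes $t<-M-3$ are interior L-space slopes of $E_1$. For large $M$ we have $j-m-p\leq j-mM-1<-M-3$. So $\Sigma(L)$ is an L-space by (F4).
\end{proof}

The new grading comes from the rung $j$.

\begin{lem}\label{lem:gain}
Given $m$, let $j$ be sufficiently large. Then $\Kh^{i_++1}(B(\infty,\infty,N,y))\neq0$ for all integers $N$ and $y$ with $y-N\leq y_0$.
\end{lem}

\begin{proof}
The edge $P'V$ is deleted, and the two remaining edges at $V$ merge into an edge $OQ$ of resistance $y-N=y_0-a$, where $a\geq0$. Call this link $Z_{a,j}$. The family is decreasing in $a$ and increasing in $j$, and by \eqref{eq:DB} it has determinant $W^2$ for all finite $a$ and $j$.

For $j=\infty$ the two edges at $P'$ cancel, so $Z_{a,\infty}$ is the split union of the knot $R(y_0-a)$ and an unknot. Because $m$ is even, the tangle of the path $PP'Q$ contains a closed component, which does not enter the site of the rung $j$. As $Z_{a,\infty}$ has only two components, both strands in that site lie on the other one.

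By Lemma~\ref{lem:unlink} and (A3), the map $\Kh(R(y_0-a))\to\Kh(R(y_0))$ is non-zero in grading $i_+$. Hence $\Kh(Z_{a,\infty})\to\Kh(Z_{0,\infty})$ is non-zero in grading $i_++\frac12$. Since $D$ vanishes at $j=\infty$, Lemma~\ref{lem:survival} applies with $\epsilon=\frac12$. It gives $\Kh^{i_++1}(Z_{a,j})\neq0$ for all $j>b_0$, where $b_0$ is independent of $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Choose $m$ as in Lemma~\ref{lem:corner}, then $j$ as in Lemma~\ref{lem:gain}, then $M$ as in Lemma~\ref{lem:box}. Choose $y\in\{y_0+M,y_0+M+1\}$ so that $W^2M+(2W+1)w-Y$ is odd. Let $N$ be even and large, and put $k=M+N$. We verify Definition~\ref{def:adm} for $\Lambda^+$, with $-y$ in the role of $y_0$.

\smallskip
\textit{Condition} (A1). We work before negating the resistances. The ladder $\Lambda$ reduces to an edge of resistance $0$, which absorbs the rung $j$. The edge $PP'$, of conductance $m+1/k$, is now parallel to the rung $m$, and they merge into an edge of resistance $k$. Adding the last two edges in series gives $k-M-N=0$.

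By \eqref{eq:arms}, the arms of the star to $Q^+$ and $P^+$ are $u+k-M=u+N$ and $-(u+N)$, and the arm to $O$ is an integer. After negating, the star has the required form with $w^+=u+N$, which is odd.

\smallskip
\textit{Condition} (A2). In each closure of $\Lambda^+$, merge the edges at those of $P^+$ and $Q^+$ that are bivalent. Writing a bar for the mirror image, we find
\begin{equation}\label{eq:closures}
\begin{aligned}
\overline{C^+_P(t,-y)}&=B\big(k,\ M-\tfrac1t,\ N,\ y\big),\\
\overline{C^+_Q(t,-y)}&=B\big(k,\ M,\ N-\tfrac1t,\ y\big),\\
\overline{S^+(m',-y)}&=B\big(k,\ M-\tfrac1{m'},\ N+\tfrac1{m'},\ y\big).
\end{aligned}
\end{equation}
For the values of $t$ and $m'$ in (A2), the right-hand sides lie in $\LL(I')$ by Lemma~\ref{lem:box}.

\smallskip
\textit{Condition} (A3). Consider the family $L_{a,b}=B(b,M,a,y)$, which is decreasing in $a$ and increasing in $b$. The mirror of $R^+(-y)$ is $L_{N,M+N}$. It suffices to show that for each $\rho\in I'$,
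\begin{equation}\label{eq:goal}
\dim\Kh^\rho(L_{N,M+N})\to\infty\quad\text{as $N\to\infty$ through even integers.}
\end{equation}
By Lemma~\ref{lem:corner}, $L_{\infty,\infty}$ is a knot. So Lemma~\ref{lem:growth} gives \eqref{eq:goal} whenever $\Kh^\rho(L_{\infty,\infty})\neq0$, and in particular for all $\rho\in I$. We may therefore assume that $\rho=i_++1$ and $\Kh^\rho(L_{\infty,\infty})=0$.

The slopes $\infty$, $-M$ and $-(M-1)$ on the edge $P'V$ give an exact triangle
\[
\Kh(B(\infty,M-1,N,y))\to\Kh(B(\infty,\infty,N,y))\to\Kh(L_{N,\infty})\to\cdots .
\]
By \eqref{eq:DB}, the function $-D(B(\infty,\mu,N,y))$ is increasing in $\mu$ and positive for $\mu\geq M-1$. So the first map lowers the grading by one and the second preserves it. The first group vanishes in grading $i_++2$ by Lemma~\ref{lem:box}. The second is non-zero in grading $i_++1$ by Lemma~\ref{lem:gain}, as $y-N\leq y_0$. Hence $\Kh^\rho(L_{N,\infty})\neq0$.

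Since $D$ has no zeros on the box of Lemma~\ref{lem:box}, no tower in the family $L_{a,b}$ is shifted in $\rho$. In particular, the tower relating $L_{N,\infty}$ to $L_{0,\infty}$ consists of unshifted copies of $C(L_{\infty,\infty})$, so it has no homology in grading $\rho$. Thus $\Kh^\rho(L_{N,\infty})$ injects into $\Kh(L_{0,\infty})$. Finally, $L_{N,\infty}$ has determinant
\[
(W+1)^2N+W^2M+(2W+1)w-Y,
\]
which is odd, so it is a knot. Lemma~\ref{lem:survival} now applies with $\epsilon=0$ and gives $\dim\Kh^\rho(L_{N,M+N})\geq M+N-b_0$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The knots}
Fix $n\geq2$. Starting from $\Lambda_0$, apply Proposition~\ref{prop:step} a total of $n-1$ times. The ranges are $\{0\}$, $[-1,0]$, $[-1,1]$, $[-2,1]$, and so on. We obtain an admissible ladder whose range $I$ consists of $n$ consecutive integers, including $-1$ and $0$. For a positive integer $t$ put $T_y=C_Q(t,y)$. As $T_\infty$ is the unknot, this defines a strongly invertible knot $(K,\Phi)$ in $S^3$.

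\begin{prop}\label{prop:knots}
For all sufficiently large $t$, the knot $K$ is an L-space knot, the support of $\varkappa(K,\Phi)$ is exactly $I$, and $T(r)$ has width $n$ for every $r\in\Q$. Moreover, $\dim\varkappa(K,\Phi)\to\infty$ as $t\to\infty$.
\end{prop}

\begin{proof}
By (A2), $T_{y_0}\in\LL(I)$, so $K$ is an L-space knot. By \eqref{eq:DC}, $y_0$ lies after the zero of $D$, so $\tilde\rho=\rho$ on $\Kh(T_{y_0})$. Lemma~\ref{lem:kappa} shows that $\varkappa$ is supported in $I$.

Regard $T_{y_0}$ as a twist family in $t$, ending at the knot $R(y_0)$. Its homology occupies at most $t+O(1)$ homological degrees. By Lemma~\ref{lem:growth} and (A3), it has dimension at least $3t-O(1)$ in each grading of $I$. By Lemma~\ref{lem:kappa}, $\varkappa$ has dimension at least $2t-O(1)$ in each of these gradings. The statement about $T(r)$ is the last part of Lemma~\ref{lem:kappa}.
\end{proof}

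\section{The surgeries and their branching sets}\label{sec:geometry}

It remains to determine the geometry and the symmetries of $K$ and its surgeries. By \eqref{eq:closures}, the network of $T_y$ is, up to mirroring and relabelling $y$ as $-y$, the network $B(k,M,N-1/t,y)$ of the last step. Let $\Gamma$ be its underlying graph, which depends only on $n$. The vertices of $\Gamma$ are $O$, $V$, and the three vertices $P_i,P_i',Q_i$ of the $i$th step for $1\leq i\leq n-1$.

Let $e$ be the edge $OV$. The graph $\Gamma-e$ is a polygon, cut into triangles and quadrilaterals by the rungs $P_iQ_i$ and $P_i'Q_i$. The two faces $F_1,F_2$ of $\Gamma$ adjacent to $e$ run along the two sides of this polygon from $O$ to $V$, and every rung joins one side to the other. Any two faces of $\Gamma$ meet in at most a vertex or an edge, so $\Gamma$ is $3$-connected.

Consequently \cite{And,BS}, there is a right-angled ideal hyperbolic polyhedron $\Pi$ whose $1$-skeleton is the medial graph of $\Gamma$. Its faces lie over two circle packings, one with a circle for each vertex of $\Gamma$ and one with a circle for each face. Adjacent vertices give tangent circles, as do adjacent faces. A vertex circle and a face circle are orthogonal if the vertex lies on the face, and otherwise bound discs with disjoint interiors.

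Let $X$ be the double branched cover of the complement of all the sites. The quotient orbifold is the double of $\Pi$. So $X$ is a hyperbolic manifold tiled by four copies of $\Pi$, with one cusp for each edge of $\Gamma$. The covering involution $\tau$ acts as $-1$ on the first homology of each cusp. The exterior of $K$ and all its surgeries are Dehn fillings of $X$. Let $X(y)$ be the result of filling only the cusp $e$, with slope $y$.

\subsection{Exceptional slopes}

\begin{lem}\label{lem:hyperbolic}
If $n\geq4$, then $X(y)$ is hyperbolic for every $y\in\Q$.
\end{lem}

\begin{proof}
Put the ideal vertex $e$ of $\Pi$ at infinity in the upper half-space. The circles of $F_1$ and $F_2$ become parallel lines, at distance $a$ say. Those of $O$ and $V$ become lines orthogonal to them, at distance $b$. Every other face circle lies in the strip between the first two lines. Every other vertex circle is centered on one of these two lines and does not cross the other. So all these circles have radius at most $a$. The region above height $a$ therefore gives an embedded cusp neighbourhood in $X$. Its boundary is a rectangular torus with sides $2$ and $2b/a$. The side of length $2$ runs along the face $O$, so it is the slope $\infty$, which deletes $e$.

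The vertex circles centered on either line form a tangent chain from the line $O$ to the line $V$, so their diameters add up to $b$. The circles of $P_i$ and $Q_i$ are tangent and centered on different lines, so their radii add up to at least $a$. Counting also the circles of the $P_i'$, we get $2b>2(n-1)a$. Every slope other than $\infty$ thus has length at least $2b/a>2(n-1)\geq6$. The lemma follows from the $6$-theorem \cite{Ago,Lac} and geometrization.
\end{proof}

\subsection{Symmetry-exceptional slopes}

\begin{lem}\label{lem:rigid}
Let $X'$ be $X$, or a hyperbolic filling $X(y)$, and let $g$ be an orientation-preserving isometry of $X'$. Suppose that $g$ preserves each of the three cusps $C_1,C_2,C_3$ of a triangle $P_iP_i'Q_i$, acts on the first homology of each by $\pm1$, and preserves a fourth cusp $C_4$. Then $g$ is the identity or is isotopic to $\tau$.
\end{lem}

\begin{proof}
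First, $X'$ is a link exterior in a $\Z_2$-homology sphere. To see this, give resistance $0$ to the edges of a spanning tree of $\Gamma$ and resistance $\infty$ to the others, except that $e$ keeps a resistance $y=p/q$. The determinant is $|q|$ if the tree contains $e$ and $|p|$ if it does not. Both kinds of tree exist, and one of $p,q$ is odd.

Composing $g$ with the isometry isotopic to $\tau$, we may assume that $g$ acts trivially on $H_1(C_1)$. Suppose that $g\neq1$. Passing to a power, we may assume that its order $d$ is prime.

The face of $\Pi$ given by the triangle lifts to an embedded thrice-punctured sphere $F$, with one essential puncture in each of $C_1,C_2,C_3$. By \cite{Ada} we may take $F$ to be totally geodesic in $X'$. If $g(F)=F$, then $g$ fixes the punctures and preserves the orientation of the boundary curve in $C_1$. It is then the identity on $F$, and hence on $X'$.

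So the surfaces $F,g(F),\dots,g^{d-1}(F)$ are distinct. They have the same boundary slopes, so they are disjoint in the cusps. They are then disjoint everywhere, because $F$ contains no simple closed geodesic. Any two of them can be joined by three annuli in the cusps to form a closed surface, which is null-homologous modulo $2$ in the $\Z_2$-homology sphere. Thus any two of them together separate $X'$.

It follows that the $d$ annuli into which these surfaces cut $C_1$ lie in $d$ different components of their complement. These are all the components, since each surface meets $C_1$. The isometry $g$ permutes the annuli cyclically, so it preserves no component. But it preserves the component containing $C_4$, a contradiction.
\end{proof}

The \textit{height} of a slope $p/q$ is $\max(|p|,|q|)$. Call our choice of parameters \textit{$H$-separated} if the slopes on the edges other than $e$ have heights at least $H$, and any two of these heights differ by a factor of at least $H$, apart from those of the two edges of $\Lambda_0$.

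The edges of $\Lambda_0$ have height $\ell$. The edges of each step have heights $m$, $j$, $M$, $N$ and $m(M+N)+1$, except that in the last step $N$ is replaced by $Nt-1$. Each of $\ell,m,j,M,N,\dots,t$ may be taken arbitrarily large in its turn. So $H$-separated choices exist for every $H$, and they remain $H$-separated as $t\to\infty$.

\begin{prop}\label{prop:symmetry}
There is a constant $H$, depending only on $n$, such that for every $H$-separated choice the knot $K$ is hyperbolic and its complement has exactly two orientation-preserving isometries. If $n\geq4$, the same holds for the closed manifold $K(r)$ for every $r\in\Q$.
\end{prop}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $H\to\infty$. After passing to a subsequence, either the cusp $e$ is never filled, or its slopes are all distinct, or they are all equal to some $y\in\Q$. Put $X'=X$ in the first two cases and $X'=X(y)$ in the third. Then $X'$ is hyperbolic, by Lemma~\ref{lem:hyperbolic} in the third case. Our manifolds are fillings of $X'$ in which all filling slopes go to infinity.

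By Thurston's Dehn filling theorem \cite{Thu}, late terms of the sequence are hyperbolic, and the cores of the filling tori are shorter than all other closed geodesics. An orientation-preserving isometry of such a term therefore permutes the cores. By Mostow rigidity it induces, and is determined by, an isometry $g$ of $X'$ that takes filling slopes to filling slopes.

The isometry group of $X'$ is finite, so its elements change heights by a bounded factor. For large $H$, a cusp belonging to one of the $n-1$ steps can thus share its $g$-orbit only with $e$, and only in the second case. So $g$ preserves all cusps of all steps, with at most one exception in the second case. In that case $n\geq4$. Hence there is always a step whose five cusps are all preserved. On each of these, $g$ preserves the filling slope, has finite order and preserves orientation, so it acts on homology by $\pm1$.

By Lemma~\ref{lem:rigid}, $g$ is the identity or is isotopic to $\tau$. Conversely, $\tau$ extends over every filling and gives a non-trivial isometry. So late terms of the sequence are not counterexamples.
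\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:kappa} and~\ref{thm:surgeries}]
Make an $H$-separated choice of parameters, with $H$ as in Proposition~\ref{prop:symmetry} and $t$ as in Proposition~\ref{prop:knots}. Then $K$ is a hyperbolic L-space knot, $\Phi$ is its only strong inversion, and $\varkappa(K,\Phi)$ is supported in exactly $n$ consecutive gradings. As $t\to\infty$ the dimension of $\varkappa$ is unbounded, so we obtain infinitely many knots. This proves Theorem~\ref{thm:kappa}.

Now let $n\geq4$, and suppose that $K(r)$ is the double branched cover of a link $L\subset S^3$. By the orbifold theorem \cite{BLP} and Mostow rigidity, the covering involution is conjugate to an orientation-preserving isometry of $K(r)$; compare \cite[Section~4.2]{BKM}. The same is true of the covering involution over $T(r)$. By Proposition~\ref{prop:symmetry} there is only one non-trivial such isometry. So the two involutions are conjugate, and $L$ is $T(r)$ or its mirror image. This link has width $n$ by Proposition~\ref{prop:knots}.
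\end{proof}

\begin{thebibliography}{HRW24}

\bibitem[Ada85]{Ada}
C.~C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem[Ago00]{Ago}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem[And70]{And}
E.~M. Andreev, \emph{Convex polyhedra of finite volume in Loba\v{c}evski\u{\i} space}, Mat. Sb. \textbf{83} (1970), 256--260.

\bibitem[BKM24]{BKM}
K.~L. Baker, M.~Kegel, and D.~McCoy, \emph{Two curious strongly invertible L-space knots}, arXiv:2409.09833.

\bibitem[BN07]{BN}
D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[BLP05]{BLP}
M.~Boileau, B.~Leeb, and J.~Porti, \emph{Geometrization of $3$-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.

\bibitem[BS93]{BS}
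G.~R. Brightwell and E.~R. Scheinerman, \emph{Representations of planar graphs}, SIAM J. Discrete Math. \textbf{6} (1993), 214--229.

\bibitem[GK93]{GK}
J.~R. Goldman and L.~H. Kauffman, \emph{Knots, tangles, and electrical networks}, Adv. in Appl. Math. \textbf{14} (1993), 267--306.

\bibitem[GL78]{GL}
C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[HRW24]{HRW}
J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem[Hom16]{Hom}
J.~Hom, \emph{Satellite knots and L-space surgeries}, Bull. Lond. Math. Soc. \textbf{48} (2016), 771--778.

\bibitem[Jae11]{Jae}
T.~C. Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, arXiv:1109.1805.

\bibitem[KT26]{KT}
M.~Kegel and M.~Teragaito, \emph{An infinite family of strongly invertible L-space knots without Khovanov thin surgery}, arXiv:2608.00864.

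\bibitem[Kho00]{Kho}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[KWZ21]{KWZ}
A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Khovanov homology and strong inversions}, arXiv:2104.13592.

\bibitem[Lac00]{Lac}
M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem[MO08]{MO}
C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 2008, 60--81.

\bibitem[Mar25]{Mar}
M.~Marian, \emph{$2$-cabling and tangle operators in Khovanov theory}, arXiv:2508.00644.

\bibitem[Mon75]{Mon}
J.~M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Knots, groups, and $3$-manifolds, Ann. of Math. Studies 84, 1975, 227--259.

\bibitem[OS05a]{OSlens}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

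\bibitem[OS05b]{OSdbc}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[OS11]{OSrat}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[RR17]{RR}
J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\bibitem[Ter]{Ter}
M.~Teragaito, \emph{Another example of strongly invertible L-space knot without Khovanov thin surgery}, Bull. Pol. Acad. Sci. Math., to appear.

\bibitem[Thu79]{Thu}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Wan22]{Wan}
J.~Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. \textbf{26} (2022), 2941--3053.

\bibitem[Wat12]{Wat12}
L.~Watson, \emph{Surgery obstructions from Khovanov homology}, Selecta Math. \textbf{18} (2012), 417--472.

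\bibitem[Wat17]{Wat17}
L.~Watson, \emph{Khovanov homology and the symmetry group of a knot}, Adv. Math. \textbf{313} (2017), 915--946.

\end{thebibliography}

\end{document}
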